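\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}

\title{The right exponent for properly colored and rainbow copies of graphs with few cherries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph with at most $r$ cherries (paths with two edges). Sudakov and Volec proved that an edge-coloring of $K_n$ contains a properly colored copy of $G$ if no color appears more than a small constant times $n/r^{3/4}$ times at a vertex, and asked whether this dependence is optimal. We replace it by $n(\log r)^{1/3}/r^{2/3}$, which is best possible up to a factor of order $(\log r)^{2/3}$. Our bound holds whenever $r\le(3\cdot2^{-5/3}-\eps)n^{4/3}$, and the constant $3\cdot 2^{-5/3}$ is sharp. For cliques we find the exact order of magnitude, closing a logarithmic gap left by Alon, Jiang, Miller and Pritikin in 2003. All the results have rainbow analogues.

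The main new tool is an inequality which compares the number of independent sets in a hypergraph with a weighted count of all its vertex subsets.
\end{abstract}

\section{Introduction}

By the canonical Ramsey theorem of Erd\H{o}s and Rado~\cite{ER}, an edge-coloring of a large complete graph, with any number of colors, has a large clique that is monochromatic, rainbow or lexicographic. In a monochromatic or a lexicographic clique some vertex sees one color many times. Hence a coloring that seldom repeats its colors contains rainbow cliques. We study how much repetition can be allowed when the target graph may be as large as the host.

An edge-coloring $c$ of $K_n$ is \emph{locally $k$-bounded} if each vertex meets at most $k$ edges of each color, and \emph{globally $k$-bounded} if each color class has at most $k$ edges. It is \emph{$G$-proper} if some copy of $G$ has no two incident edges of the same color, and \emph{$G$-rainbow} if some copy of $G$ has no two edges of the same color. A \emph{cherry} is a path with two edges; it has a \emph{center} and two \emph{ends}. Logarithms are natural, and throughout the paper
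\[
\kappa:=3\cdot2^{-5/3}=0.9449\ldots
\]

\subsection{Properly colored subgraphs of locally bounded colorings}

The subject goes back to a problem of Bollob\'as and Erd\H{o}s~\cite{BE} on properly colored Hamilton cycles, which was solved asymptotically by Lo~\cite{Lo}. For graphs of maximum degree $\Delta$, B\"ottcher, Kohayakawa and Procacci~\cite{BKP} showed that $k$ may be of order $n/\Delta^2$, improving a bound from~\cite{AJMP}. See~\cite{KSV} for multipartite and hypergraph versions.

In 1979, Shearer~\cite{Sh79} conjectured that when $k$ is constant, the degree condition can be replaced by the assumption that $G$ has $O(n)$ cherries. Sudakov and Volec proved considerably more.

\begin{theorem}[\cite{SV}]\label{thm:SV}
Let $G$ be an $n$-vertex graph with at most $r\ge1$ cherries. Every locally $\frac{n}{560r^{3/4}}$-bounded coloring of $K_n$ is $G$-proper, and every globally $\frac{n}{1512r^{3/4}}$-bounded coloring of $K_n$ is $G$-rainbow.
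\end{theorem}

They showed that for constant $k$ one cannot go beyond $O(n^{4/3})$ cherries, and asked whether the dependence $n/r^{3/4}$ is also optimal for smaller $r$. To our knowledge it has not been improved since. Our main result shows that it is not optimal.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $\delta>0$ with the following property. If $G$ is an $n$-vertex graph with at most $r$ cherries, where $2\le r\le(\kappa-\eps)n^{4/3}$, then every locally $\bigl(\delta n(\log r)^{1/3}/r^{2/3}\bigr)$-bounded coloring of $K_n$ is $G$-proper.
\end{theorem}

For graphs with linearly many cherries, this raises the admissible $k$ from order $n^{1/4}$ to order $(n\log n)^{1/3}$. The range of $r$ is asymptotically best possible.

\begin{proposition}\label{prop:range}
There are $n$-vertex graphs $G$ with $(\kappa+o(1))n^{4/3}$ cherries and colorings of $K_n$ that are locally $3$-bounded and globally $6$-bounded but not $G$-proper.
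\end{proposition}

Thus, for every $k$ with $3\le k\le n^{1/9}$, the largest number of cherries that can be allowed in Shearer's problem is $(\kappa+o(1))n^{4/3}$.

The logarithm in Theorem~\ref{thm:main} comes from cliques. Let $f(k,K_t)$ be the least $n$ for which all locally $k$-bounded colorings of $K_n$ are $K_t$-proper. Alon, Jiang, Miller and Pritikin~\cite{AJMP} proved that $f(k,K_t)$ lies between constant multiples of $kt^2/\log t$ and $kt^2$. We show that their lower bound gives the correct order.

\begin{theorem}\label{thm:clique}
There is a constant $C$ such that for all $k\ge1$, $t\ge3$ and $n\ge Ckt^2/\log t$, every locally $k$-bounded coloring of $K_n$ is $K_t$-proper.
\end{theorem}

We also include a version of the lower bound from~\cite{AJMP} in which the coloring is globally bounded.

\begin{proposition}\label{prop:clique}
There is $\gamma>0$ such that for all integers $k\ge2$, $t\ge3$ and $n\le\gamma kt^2/\log t$, some globally $k$-bounded coloring of $K_n$ is not $K_t$-proper.
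\end{proposition}

Let $k(n,r)$ be the largest $k$ such that every locally $k$-bounded coloring of $K_n$ is $G$-proper for all $n$-vertex graphs $G$ with at most $r$ cherries. A clique on $\lfloor r^{1/3}\rfloor$ vertices has fewer than $r$ cherries. Hence Theorem~\ref{thm:main} and Proposition~\ref{prop:clique} give, for $27\le r\le(\kappa-\eps)n^{4/3}$,
\begin{equation}\label{eq:summary}
\Omega_\eps\!\left(\frac{n(\log r)^{1/3}}{r^{2/3}}\right)\le k(n,r)\le O\!\left(\frac{n\log r}{r^{2/3}}\right).
\end{equation}
This determines the exponent of $r$ and shows that a logarithmic factor is present. We do not determine the power of the logarithm.

\subsection{Rainbow subgraphs of globally bounded colorings}

Albert, Frieze and Reed~\cite{AFR} found rainbow Hamilton cycles in globally $k$-bounded colorings with $k$ linear in $n$, and this was extended to all graphs of bounded degree in~\cite{BKP}. The least $n$ for which all globally $k$-bounded colorings of $K_n$ are $K_t$-rainbow is the \emph{sub-Ramsey number} $sr(K_t,k)$; see~\cite{AGHH,LRW}. For fixed $k$, Hell and Montellano-Ballesteros~\cite{HM} proved that it is $O(t^2)$. Both of our embedding theorems carry over to this setting.

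\begin{theorem}\label{thm:rainbow}
Theorems~\ref{thm:main} and~\ref{thm:clique} remain true when ``locally'' is replaced by ``globally'' and ``proper'' by ``rainbow''.
\end{theorem}

The colorings in Propositions~\ref{prop:range} and~\ref{prop:clique} are globally bounded. So the constant $\kappa$ is again sharp, and~\eqref{eq:summary} holds for rainbow copies too, which answers the second half of the question of Sudakov and Volec. Moreover, for $k\ge2$ and $t\ge3$, both $f(k,K_t)$ and $sr(K_t,k)$ are $\Theta(kt^2/\log t)$.

\section{The local lemma and a counting inequality}\label{sec:tools}

Let $f$ be a uniformly random bijection between disjoint sets $S$ and $Q$. An event is \emph{canonical} if it prescribes the values of $f$ on a nonempty subset of $S$. It \emph{involves} the elements of this subset and their prescribed images. Given a family of canonical events, the \emph{load} of an element of $S\cup Q$ is the sum of the probabilities of the events that involve it.

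\begin{lemma}\label{lem:LLL}
If each event of the family prescribes at most four values and all loads are at most $1/32$, then with positive probability none of the events occurs.
\end{lemma}

\begin{proof}
Lu and Sz\'ekely~\cite{LS} proved that joining two canonical events whenever they involve a common element gives a negative dependency graph. Each event has probability at most $1/4$, and the probabilities of its neighbors sum to at most $8/32=1/4$. These are the hypotheses of the asymmetric form of the lopsided local lemma~\cite{ES}; see \cite[Chapter 19]{MR} or \cite[Section 2]{SV}.
\end{proof}

A properly colored clique is an independent set in the hypergraph of monochromatic cherries. The usual way to gain a logarithmic factor in such problems, as in~\cite{ALR}, is to pass to a random subset and apply a theorem on uncrowded, linear or triangle-free hypergraphs~\cite{AKPSS,DLR,CM,VW}. Here two ends may have so many common centers that sampling does not remove the short cycles. The next lemma only needs the hypergraph to be sparse when viewed from the center of a cherry.

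A \emph{cherry system} on a finite ordered set $X$ is a family of pairs $(z,\{x,y\})$, where $z,x,y\in X$ are distinct. We call them cherries, with center $z$ and ends $x,y$. Let $h(I)$ be the number of cherries inside $I\subseteq X$, and let $h_z(I)$ count those with center $z$. A set $I$ is \emph{independent} if $h(I)=0$. Let $D_z$ be the set of the smaller ends of the cherries with center $z$. For a function $\omega$ on pairs, we write $\omega(I)=\sum_{\{x,y\}\subseteq I}\omega(x,y)$.

\begin{lemma}\label{lem:count}
Consider a cherry system on $X$ and a nonnegative function $\omega$ on the pairs of $X$. Suppose that for every $z\in X$,
\begin{itemize}
\item[(a)] distinct cherries with center $z$ have no common end,
\item[(b)] no cherry contains two elements of $D_z$, and
\item[(c)] $\omega(D_z)\le1$.
\end{itemize}
Then for every $0<\lambda\le1/3$,
\[
\sum_{I\subseteq X}\lambda^{|I|}\,3^{-h(I)}\exp(-\omega(I))\;\le\;(1+9\lambda^2)^{|X|}\sum_{I\text{ independent}}\exp(-\omega(I)).
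\]
\end{lemma}

As in the arguments of Shearer~\cite{Sh95} and of Verstraete and Wilson~\cite{VW}, we will condition on everything outside a neighborhood. The latter paper also puts a penalty on pairs. Our additional step is to start with soft constraints and to harden or discard them one center at a time.

\begin{proof}
Give each $z\in X$ parameters $(a_z,b_z)\in[0,1]^2$ and, with $0^0=1$, put
\[
\mu(I)=\exp(-\omega(I))\prod_{z\in I}a_zb_z^{h_z(I)},\qquad Z=\sum_{I\subseteq X}\mu(I).
\]
Call $z$ \emph{soft} if its parameters are $(\lambda,1/3)$, \emph{hard} if they are $(1,0)$, and \emph{free} if they are $(9\lambda^2,1)$. When all elements are soft, $Z$ is the left-hand side of the required inequality. We show that any soft element $z$ can be made hard or free without decreasing $Z$.

Fix the parameters of the other elements. For $I\ni z$, let $\mu'(I)$ be $\mu(I)$ with the factor $a_zb_z^{h_z(I)}$ omitted. Then
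\[
Z=\sum_{I\not\ni z}\mu(I)+a_z\sum_J\Psi_J(b_z),\qquad
\Psi_J(b)=\sum_{A\subseteq D_z}\mu'(J\cup A)\,b^{h_z(J\cup A)},
\]
where $J$ runs over the subsets of $X\setminus D_z$ that contain $z$. Fix such a set $J$. By (b), a cherry inside $J\cup A$ has at most one element in $A$. Therefore
\[
\mu'(J\cup A)=\mu'(J)\exp(-\omega(A))\prod_{x\in A}\theta_x .
\]
Here $\theta_x\in[0,1]$ is the product of $a_x$, of $\exp(-\sum_{y\in J}\omega(x,y))$, and of one factor $b_{z'}$ for each cherry inside $J\cup\{x\}$ that contains $x$ and has center $z'\ne z$.

By (a), each $x\in D_z$ lies in exactly one cherry with center $z$, and the other end of that cherry is not in $D_z$. Let $D'$ consist of those $x$ for which the other end is in $J$. Then $h_z(J\cup A)=|A\cap D'|$. By (c), we have $1/3\le\exp(-\omega(A))\le1$. Hence $\Phi_J(b)/3\le\Psi_J(b)\le\Phi_J(b)$, where
\[
\Phi_J(b)=\mu'(J)\prod_{x\in D'}(1+b\theta_x)\prod_{x\in D_z\setminus D'}(1+\theta_x).
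\]
Since $(1+\theta/3)^2\le1+\theta$ for $\theta\in[0,1]$, we have $\Phi_J(1/3)^2\le\Phi_J(0)\Phi_J(1)$. It follows that
\[
\lambda\Psi_J(1/3)\le3\lambda\sqrt{\Psi_J(0)\Psi_J(1)}\le\tfrac12\bigl(\Psi_J(0)+9\lambda^2\Psi_J(1)\bigr).
\]
Summing over $J$, the value of $Z$ with $z$ soft is at most the average of its values with $z$ hard and with $z$ free. So one of the two changes does not decrease $Z$.

Repeat this until no element is soft, and let $H$ be the set of hard elements. If $\mu(I)>0$, then $I\cap H$ is independent and
\[
\mu(I)\le\exp(-\omega(I\cap H))\,(9\lambda^2)^{|I\setminus H|}.
\]
Summing over $I\cap H$ and $I\setminus H$ completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:clique} and~\ref{thm:rainbow}}

We begin with an outline. Write $k=n/q$. Following Sudakov and Volec~\cite{SV}, we place a few vertices of $G$ on a properly colored clique with small monochromatic codegrees, and embed the others by the local lemma. We depart from their proof in three ways. First, Lemma~\ref{lem:count} provides a clique of order $\sqrt{q\log q}$. Second, we place on it, at random, the vertices that lie in $\Omega(q)$ cherries. There are $O(r/q)$ of them, so they fit as long as $r$ is at most a small multiple of $q^{3/2}\sqrt{\log q}$. Third, a few vertices of $K_n$ are colored too much like a vertex of the clique for the local lemma to handle them. We cover these greedily, and this is where $\kappa$ appears.

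We treat the local and the global case together; note that a globally $k$-bounded coloring is locally $k$-bounded. All asymptotic notation in this section refers to $q\to\infty$.

For distinct vertices $x,y$ of $K_n$, let $\rho(x,y)$ be $1/n$ times the number of vertices $z$ with $c(zx)=c(zy)$, and put $\rho(x,x)=0$. In a locally $k$-bounded coloring,
\begin{equation}\label{eq:rho}
\sum_y\rho(x,y)\le k\qquad\text{for every }x.
\end{equation}

\begin{lemma}\label{lem:clique}
There are constants $\alpha>0$ and $C_0,q_0\ge1$ such that the following holds for $n\ge q\ge q_0$ and $k=n/q$. Every locally $k$-bounded coloring of $K_n$ has a properly colored clique $P$ on $\ell:=\lfloor\alpha\sqrt{q\log q}\rfloor$ vertices such that
\begin{itemize}
\item[(P1)] $\rho(P)\le\binom\ell2C_0/q$;
\item[(P2)] $\sum_{y\in P}\rho(x,y)\le q^{-0.4}$ for every $x\in P$;
\item[(P3)] $\sum_{\{x,x'\}\subseteq P}\sum_{w\in V(K_n)}\rho(x,w)\rho(x',w)\le q^{0.03}k$.
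\end{itemize}
If the coloring is globally $k$-bounded, then $P$ can be chosen to be rainbow and to satisfy in addition:
\begin{itemize}
\item[(P4)] each vertex of $K_n$ meets at most $q^{-0.23}n$ edges whose color appears inside $P$;
\item[(P5)] at most $q^{0.54}$ ordered pairs of disjoint, equally colored edges have the first edge meeting $P$ and the second inside $P$;
\item[(P6)] at most $q^{0.03}n$ ordered pairs of disjoint, equally colored edges have both edges meeting $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $s=q^{0.51}$ and $p=s/n$. Let $Y$ contain each vertex of $K_n$ independently with probability $p$. The monochromatic cherries form a cherry system with at most $n^2k/2$ members. By~\eqref{eq:rho} and the inequalities of Markov and Chebyshev, with probability at least $0.8-o(1)$,
\begin{equation}\label{eq:Y}
0.9s\le|Y|\le2s,\qquad h(Y)\le5s^3/q,\qquad\rho(Y)\le5s^2/q.
\end{equation}

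\smallskip\noindent\emph{Properties (P3)--(P6).}
These pass to subsets, so we check that they hold for $Y$ with probability $1-o(1)$. The expectation of the sum in (P3) is at most $p^2nk^2=q^{0.02}k$. In the global case there are at most $n^2k/2$ ordered pairs of equally colored edges. So the expectations in (P5) and (P6) are at most $n^2kp^3=q^{0.53}$ and $2n^2kp^2=2q^{0.02}n$. Markov's inequality applies to all three.

For (P4), let $d_w(i)$ be the number of edges of color $i$ at $w$, and put $\beta(w)=\frac1n\sum_{e\subseteq Y}d_w(c(e))$. Expand $\sum_w\beta(w)^2$ as a sum over ordered pairs of edges inside $Y$. The expected number of such pairs that are not disjoint is at most $2s^3$, and $\sum_wd_w(i)d_w(j)\le2k^2$ for all colors $i,j$. For disjoint pairs we use $\sum_{e\in E(K_n)}d_w(c(e))\le nk$. Thus
\[
\mathbb E\sum_w\beta(w)^2\le\frac{4s^3k^2}{n^2}+\frac{p^4\,n\,(nk)^2}{n^2}=O(q^{-0.47}).
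\]
With probability $1-o(1)$ the sum is at most $q^{-0.46}$, which gives (P4).

\smallskip\noindent\emph{Cleaning the sample.}
A \emph{fork} is a tuple $(z,x,y,x',y')$ of distinct vertices with $c(zx)=c(zy)$ and $c(zx')=c(zy')$. Consider the following objects inside $Y$.
\begin{enumerate}
\item Vertices $x$ with $\sum_{y\in Y}\rho(x,y)>q^{-0.4}$. Their expected number is at most $q^{0.4}nkp^2=q^{0.42}$.
\item Monochromatic stars with three edges. Their expected number is at most $n^2k^2p^4=q^{0.04}$.
\item Forks with $\rho(x,y),\rho(x',y')\le q^{-0.4}$, together with a vertex $w$ such that $\{x,x',w\}$ is the vertex set of a monochromatic cherry. There are at most $3n^2k$ choices for $(x,x',w)$. The expected number is therefore at most $3n^2k\cdot nk^2p^6=3q^{0.06}$ for $w\notin\{z,y,y'\}$, and at most $3n^2k\cdot k^2p^5=o(1)$ for $w=z$. If $w=y$, there are at most $q^{-0.4}n$ choices for $z$ and then at most $k$ for $y'$. This gives $3n^3k^2q^{-0.4}p^5=3q^{0.15}$. The case $w=y'$ is symmetric.
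\item Vertices $z$ for which the sum of $\rho(x,x')$ over the forks $(z,x,y,x',y')$ in $Y$ exceeds $1/s$. By~\eqref{eq:rho}, their expected number is at most $s\cdot nk\cdot nk^2p^5=q^{0.06}$.
\item In the global case, pairs of disjoint, equally colored edges. Their expected number is at most $n^2kp^4\le q^{0.04}$.
\end{enumerate}
All these expectations are $o(s)$. So we can fix $Y$ that satisfies~\eqref{eq:Y}, has those of (P3)--(P6) that apply, and contains at most $s/4$ of the listed objects. Delete one vertex from each object, and call the remaining set $X$. Then $s/2\le|X|\le2s$. By item 1, every subset of $X$ satisfies (P2). By item 5, in the global case every properly colored clique in $X$ is rainbow.

\smallskip\noindent\emph{Finding the clique.}
Put $\tau=\sqrt{q\log q}/300$, $\omega=\tau\rho$ and $\lambda=q^{-0.005}$. The monochromatic cherries in $X$ satisfy the hypotheses of Lemma~\ref{lem:count}. Indeed, (a) follows from item 2. Given (a), condition (b) follows from items 1 and 3, and (c) follows from item 4 and $\tau\le s$.

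Let $Z$ be the left-hand side of the inequality in that lemma. Choose a random subset of $X$ by including each element independently with probability $\pi=\tau/|X|=q^{-0.01+o(1)}$. It equals a given set $I$ with probability at most $\pi^{|I|}$. Hence Jensen's inequality and~\eqref{eq:Y} give
\begin{align*}
\log Z&\ge\tau\log(\lambda/\pi)-\pi^3h(X)\log3-\pi^2\tau\rho(X)\\
&\ge(0.005-o(1))\,\tau\log q-64\tau^3/q\;\ge\;0.004\,\tau\log q.
\end{align*}
Since $9\lambda^2|X|\le18\sqrt q=o(\tau\log q)$, Lemma~\ref{lem:count} yields
\[
\sum_{I\text{ independent}}\exp(-\tau\rho(I))\ge\exp(0.003\,\tau\log q).
\]
The sets of size at most $\tau/1000$ contribute at most $q^{\tau/1000}$ to this sum. The sets with $\tau\rho(I)>|I|\log q$ contribute at most $(1+1/q)^{|X|}\le2$. So some independent set $I$ has $|I|>\tau/1000$ and $\tau\rho(I)\le|I|\log q$. The average of $\rho$ over the pairs of $I$ is at most $3000(\log q)/\tau^2=C_0/q$, where $C_0=3000\cdot300^2$. By averaging, some subset $P\subseteq I$ of size $\lfloor\tau/1000\rfloor$ satisfies (P1).
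\end{proof}

The results on cliques follow at once.

\begin{proof}[Proof of Theorem~\ref{thm:clique} and of its rainbow version]
Put $q=Ct^2/\log t$, where $C=\max\{q_0,\alpha^{-2}\}$. Then $q\ge\max\{q_0,t\}$, and so $\alpha\sqrt{q\log q}\ge t$. As $k\le n/q$, Lemma~\ref{lem:clique} gives the required clique.
\end{proof}

For general graphs we need one more auxiliary lemma. Let $d(a)$ be the degree of a vertex $a$ of $G$, and let $m(a)$ be the number of cherries having $a$ as an end.

\begin{lemma}\label{lem:degrees}
Let $G$ have at most $r\ge4$ cherries. Then $\sum_{a\in T}d(a)\le|T|+\sqrt{2r|T|}$ for every $T\subseteq V(G)$, and $m(a)\le(r/\kappa)^{3/4}$ for every vertex $a$.
\end{lemma}

\begin{proof}
The sum of $(d(a)-1)^2$ over the non-isolated vertices is at most $2r$, so the first bound follows from the Cauchy--Schwarz inequality.

For the second, write $d=d(a)\ge1$ and $m=m(a)=\sum_{b\in N(a)}(d(b)-1)$. If $m<d$, then $m\le\sqrt{2r}\le(r/\kappa)^{3/4}$. If $m\ge d$, count the cherries centered at $a$ or at a neighbor of $a$. By the Cauchy--Schwarz and AM--GM inequalities,
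\[
r\ge\frac{d^2-d}2+\frac{m^2}{2d}+\frac m2\ge\frac{d^2}2+\frac{m^2}{4d}+\frac{m^2}{4d}\ge\kappa m^{4/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of its rainbow version]
For $r$ bounded in terms of $\eps$, the statement follows from Theorem~\ref{thm:SV} by taking $\delta$ small. So assume that $r$ is large. Put
\[
\eta=\frac1{1000C_0},\qquad q=\frac{C_1r^{2/3}}{(\log r)^{1/3}},\qquad k=\frac nq,
\]
where $C_1$ is a large absolute constant. We show that every locally (globally) $k$-bounded coloring $c$ is $G$-proper ($G$-rainbow).

Since $r\le n^{4/3}$, we have
\begin{equation}\label{eq:sizes}
r=q^{3/2+o(1)}\qquad\text{and}\qquad n\ge q^{9/8}.
\end{equation}
Let $P$ and $\ell$ be given by Lemma~\ref{lem:clique}. Both $r/q$ and $\ell$ have order $(r\log r)^{1/3}$, and for large $C_1$ we have $3r/(\eta q)\le\ell$. Let $\Delta$ be the maximum degree of $G$. Lemma~\ref{lem:degrees} gives
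\begin{equation}\label{eq:G}
\Delta\le q^{3/4+o(1)},\qquad|E(G)|\le q^{3/16+o(1)}n,\qquad m(a)\le(1-\eps/2)n\ \text{ for all }a.
\end{equation}

Let $L$ be the set of vertices of $G$ that lie in more than $\eta q$ cherries. Then $|L|\le3r/(\eta q)\le\ell$. Every $u\notin L$ satisfies $\binom{d(u)}2\le\eta q$, and hence $d(u)\le\sqrt q$. For an injection $g\colon L\to P$, a vertex $a\in L$ and a vertex $w$ of $K_n$, put
\[
y_a(w)=m(a)\rho(g(a),w)/n.
\]

\begin{claim}\label{cl:g}
There is an injection $g\colon L\to P$ such that
\begin{itemize}
\item[(i)] $\rho\bigl(g(N(u)\cap L)\bigr)\le(C_0+1)\eta$ for every $u\notin L$, and
\item[(ii)] for every $w$, the sum of the numbers $y_a(w)$, with the largest one omitted, is at most $2q^{-0.045}$.
\end{itemize}
\end{claim}

\begin{proof}
Choose $g$ uniformly at random. By (P1), the quantity in (i) has expectation at most $C_0\eta$. By (P2), exchanging one element of a subset of $P$ for another changes its $\rho$-value by at most $q^{-0.4}$. So exposing $g$ on $N(u)\cap L$, one vertex at a time, gives a martingale with at most $\sqrt q$ steps, each of size at most $q^{-0.4}$. By Azuma's inequality, (i) fails for $u$ with probability at most $\exp(-\eta^2q^{0.3}/2)$. Only the at most $r$ vertices of degree at least two matter. Hence (i) holds with probability $1-o(1)$.

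Next, $\sum_am(a)\le2r$. So (P3) and~\eqref{eq:sizes} give
\[
\mathbb E\sum_w\sum_{\{a,a'\}\subseteq L}y_a(w)y_{a'}(w)\le\frac{2r^2}{n^2}\cdot\frac{q^{0.03}k}{\binom\ell2}\le q^{-0.095+o(1)}.
\]
With probability $1-o(1)$ this sum is at most $q^{-0.09}$. Then (ii) holds, because any numbers $y_1\ge y_2\ge\dots\ge0$ satisfy $(\sum_{i\ge2}y_i)^2\le2\sum_{i<j}y_iy_j$.
\end{proof}

Fix such a $g$. Let $W$ be the set of vertices $w\notin g(L)$ of $K_n$ with $\sum_{a\in L}y_a(w)>\eta$. By~\eqref{eq:rho}, the sum of all the $y_a(w)$ is at most $2rk/n=2r/q$, so $|W|\le\ell$. We now cover $W$.

\begin{claim}\label{cl:U}
There are a set $U\subseteq V(G)\setminus L$ and an extension of $g$ that maps $U$ bijectively onto $W$, such that
\begin{itemize}
\item[(i)] each $u\in U$ lies in at most $q^{0.4}$ cherries and has no neighbor in $L$,
\item[(ii)] no two vertices of $U$ are adjacent or have a common neighbor, and
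\item[(iii)] $\sum_{b\in N(u)}\sum_{a\in N(b)\cap L}\rho(g(a),g(u))\le\eta$ for every $u\in U$.
\end{itemize}
\end{claim}

\begin{proof}
Choose the preimages of the vertices $w\in W$ one at a time. By Lemma~\ref{lem:degrees}, at most $q^{1+o(1)}$ vertices lie in $L$ or have a neighbor in $L$. At most $3r/q^{0.4}=q^{1.1+o(1)}$ vertices lie in more than $q^{0.4}$ cherries. Each vertex chosen earlier has degree at most $2q^{0.2}$, and so has $O(q^{0.4})$ vertices within distance two. Altogether, these restrictions exclude $o(n)$ candidates.

Let $a_0\in L$ maximize $y_a(w)$. We also exclude the other end of every cherry that has $a_0$ as an end. By~\eqref{eq:G}, at least $(\eps/2-o(1))n$ candidates $u$ remain. Consider the double sum in (iii), with $w$ in place of $g(u)$. Its total over the remaining candidates is at most $\sum_{a\ne a_0}m(a)\rho(g(a),w)$, which is $o(n)$ by Claim~\ref{cl:g}(ii). So one of the candidates satisfies (iii).
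\end{proof}

Put $F=L\cup U$, $S=V(G)\setminus F$ and $Q=V(K_n)\setminus g(F)$. Every edge of $G$ inside $F$ lies inside $L$, and so is mapped into $P$. By Lemma~\ref{lem:degrees},
\[
d(F):=\sum_{a\in F}d(a)\le q^{1+o(1)}=o(n).
\]
Extend $g$ to a bijection $f\colon V(G)\to V(K_n)$ by mapping $S$ to $Q$ uniformly at random. As $|S|=(1-o(1))n$, any $j\le4$ prescribed values are taken with probability at most $2n^{-j}$. This remains true after conditioning on up to three other values.

We use three families of canonical events.
\begin{itemize}
\item $\cB_1$ consists of the events $f(u)=w$, where $u\in S$ and $w\in Q$ are such that $c(w\,g(a))=c(w\,g(a'))$ for two distinct $a,a'\in N(u)\cap F$.
\item $\cB_2$ consists, for each cherry with an end in $S$, of all assignments of its vertices in $S$ that make it monochromatic.
\item $\cB_3$ is used only in the global case. For each pair of disjoint edges, not both inside $F$, it consists of all assignments of their vertices in $S$ that give the two edges the same color.
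\end{itemize}
If no event in $\cB_1\cup\cB_2$ occurs, then $f(G)$ is properly colored. If, in the global case, no event in $\cB_3$ occurs either, then $f(G)$ is rainbow. By Lemma~\ref{lem:LLL}, it remains to prove the following two claims.

\begin{claim}\label{cl:proper}
All loads with respect to $\cB_1\cup\cB_2$ are at most $1/64$.
\end{claim}

\begin{proof}
A cherry with an end in $S$ is monochromatic with probability at most $2k/n=2/q$, even when the images of its other two vertices are given.

Let $u\in S$. Since $u$ lies in at most $\eta q$ cherries, its load from $\cB_2$ is at most $2\eta$. Its load from $\cB_1$ is at most $2\rho(g(N(u)\cap F))$. As $u$ has at most one neighbor in $U$, Claims~\ref{cl:g}(i) and~\ref{cl:U}(iii) bound this by $2(C_0+2)\eta$. The total is less than $1/64$.

Now let $w\in Q$. Its load from $\cB_1$ is at most $2d(F)/n=o(1)$. For $\cB_2$, we sum over the choices of a cherry and of its vertex $u\in S$ that is mapped to $w$. The choices in which the cherry has an end in $S\setminus\{u\}$ contribute at most $3r\cdot\frac2n\cdot\frac2q=o(1)$. In all other choices, $u$ is an end and the other end $a$ is in $F$. Let $b$ be the center.

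If $b\in F$, then $a,b\in L$. Since $P$ is properly colored, for each edge $ub$ at most one $a$ satisfies $c(g(b)g(a))=c(g(b)w)$. These choices contribute at most $2d(F)/n=o(1)$.

If $b\in S$, there are at most $n\rho(g(a),w)$ possible images for $b$. Since $w\notin W$, these choices contribute at most
\[
\frac2n\sum_{a\in F}m(a)\rho(g(a),w)\le2\eta+\frac{2\ell q^{0.4}}n=2\eta+o(1).\qedhere
\]
\end{proof}

\begin{claim}\label{cl:rainbow}
In the global case, all loads with respect to $\cB_3$ are $o(1)$.
\end{claim}

\begin{proof}
Call an edge of $G$ \emph{inner}, \emph{crossing} or \emph{outer} if it has two, one or no endpoints in $F$. The inner edges receive distinct colors, all of which appear inside $P$.

Fix an edge $e$ and condition on the images of its endpoints. At most $k$ edges of $K_n$ have the color of $f(e)$. Each of them is the image of an outer edge disjoint from $e$ with probability $O(|E(G)|/n^2)$, and the image of a crossing edge disjoint from $e$ with probability $O(\Delta/n)$. For crossing edges that meet $U$, we may replace $\Delta$ by $2q^{0.2}$. By~\eqref{eq:G}, the expected number of edges $e'$ that are disjoint from $e$ and receive the same color is therefore at most
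\begin{equation}\label{eq:second}
\begin{cases}
q^{-13/16+o(1)}&\text{among the outer edges,}\\
q^{-1/4+o(1)}&\text{among the crossing edges,}\\
q^{-0.8+o(1)}&\text{among the crossing edges that meet }U.
\end{cases}
\end{equation}

First let $w\in Q$. We sum over the choices of a vertex $u\in S$ mapped to $w$, an edge $e=ua$, and a second edge $e'$. The sum of $\mathbb P[f(u)=w]$ over the pairs $(u,a)$ is at most $4|E(G)|/n\le q^{3/16+o(1)}$. By~\eqref{eq:second}, the choices in which $e'$ is not inner contribute at most $q^{-1/16+o(1)}$. At most one inner edge has the color of $f(e)$. So the choices in which $e'$ is inner contribute at most $2d(F)/n$ for $a\in F$ and, by (P4), at most $q^{3/16-0.23+o(1)}$ for $a\in S$. All these terms are $o(1)$.

Now let $u\in S$. We sum over the at most $\sqrt q$ edges $e=ua$ and over the second edge $e'$. The following cases cover all possibilities.
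\begin{itemize}
\item If $e$ is outer, then given $f(e')$, it receives the color of $f(e')$ with probability $O(k/n^2)$. The contribution is $O(\sqrt q\,|E(G)|k/n^2)\le q^{-5/16+o(1)}$.
\item If $e'$ is outer or meets $U$, then by~\eqref{eq:second} the contribution is at most $q^{1/2-0.8+o(1)}$.
\item There is at most one edge $e$ with $a\in U$. It contributes at most $q^{-1/4+o(1)}+2q^{-0.23}$, by~\eqref{eq:second} and by (P4) applied to $g(a)$.
\item If $a\in L$ and $e'$ is inner, then $(f(e),f(e'))$ is one of the pairs counted in (P5), and this pair determines the event. The contribution is at most $2q^{0.54}/n$.
\item If $a\in L$ and $e'$ is a crossing edge that meets $L$, then $(f(e),f(e'))$ is one of the pairs counted in (P6). This pair determines the event up to the choice of the endpoint of $e'$ in $S$, for which there are at most $\Delta$ options. The contribution is at most $2\Delta q^{0.03}/n\le q^{0.78+o(1)}/n$.
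\end{itemize}
By~\eqref{eq:sizes}, each contribution is $o(1)$.
\end{proof}

All loads are thus at most $1/32$, and Lemma~\ref{lem:LLL} gives the required copy of $G$.
\end{proof}

\section{Lower bounds}

The first construction is a small modification of the one in~\cite[Section 4]{SV}, with the degrees chosen to minimize the number of cherries.

\begin{proof}[Proof of Proposition~\ref{prop:range}]
Let $d=(1+o(1))(n^2/2)^{1/3}$ be even. Join a vertex $a$ to $d$ further vertices and put a perfect matching on them. Attach the remaining $n-d-1$ vertices to these $d$ vertices as leaves, as evenly as possible. The resulting graph $G$ has
\[
(1+o(1))\left(\frac{d^2}2+\frac{n^2}{2d}\right)=(\kappa+o(1))n^{4/3}
\]
cherries, and every other vertex has a common neighbor with $a$.

Split $V(K_n)$ into parts of size two, with one part of size three if $n$ is odd. Color each edge by the set of parts that it meets. This coloring is locally $3$-bounded and globally $6$-bounded. In any copy of $G$, some vertex $u\ne a$ lies in the same part as $a$. A common neighbor of $a$ and $u$ is then the center of a monochromatic cherry.
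\end{proof}

The second construction is probabilistic, as in~\cite{AJMP}. We make every color class a star, so that the coloring is globally bounded.

\begin{proof}[Proof of Proposition~\ref{prop:clique}]
If $n\le k+1$, coloring each edge by its smaller endpoint gives a globally $k$-bounded coloring with no properly colored triangle. This settles bounded $t$, provided $\gamma$ is small. So let $t$ be large, and let $M$ be the largest even integer not exceeding $t^2/(20\log t)$. For $\gamma\le1/70$ we have $n\le M\lfloor k/2\rfloor$. Hence $[n]$ can be split into consecutive intervals $V_1,\dots,V_M$, possibly empty, of size at most $\lfloor k/2\rfloor$ each.

Choose independent uniformly random perfect matchings $R_1,\dots,R_M$ of $[M]$. For $x<y$ with $x\in V_i$ and $y\in V_j$, give $xy$ the color $(x,e)$, where $e$ is the edge of $R_i$ that contains $j$. Each color class is a star with at most $k$ edges.

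Suppose that $x_0<x_1<\dots<x_{t-1}$ form a properly colored clique. The edges at $x_0$ have distinct colors, so $x_1,\dots,x_{t-1}$ lie in distinct intervals, with indices $i_1<\dots<i_{t-1}$. Moreover, for each $a$, the matching $R_{i_a}$ has no edge inside $\{i_{a+1},\dots,i_{t-1}\}$.

Exposing partners one at a time shows that a random perfect matching has no edge inside a given $s$-set with probability at most
\[
\prod_{j=0}^{s-1}\Bigl(1-\frac jM\Bigr)\le\exp\Bigl(-\tbinom s2/M\Bigr).
\]
So a sequence $i_1<\dots<i_{t-1}$ as above exists with probability at most
\[
M^t\exp\Bigl(-\tbinom{t-1}3/M\Bigr)\le\exp\Bigl(2t\log t-\tfrac{20}7\,t\log t\Bigr)<1.\qedhere
\]
\end{proof}

\section{Concluding remarks}

We have shown that $k(n,r)$ equals $n/r^{2/3}$ up to a logarithmic factor, all the way to $r=(\kappa-o(1))n^{4/3}$. At that point it drops from more than $n^{1/9}$ to at most $2$. The order of magnitude of $k(n,r)$ remains open, since the two sides of~\eqref{eq:summary} differ by a factor of order $(\log r)^{2/3}$. We expect that cliques are the worst case up to a constant factor.

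\begin{conjecture}
For every $\eps>0$ and $27\le r\le(\kappa-\eps)n^{4/3}$, we have $k(n,r)=\Theta_\eps(n\log r/r^{2/3})$. The same holds for rainbow copies in globally bounded colorings.
\end{conjecture}

Our proof loses the missing factor when it embeds the set $L$ as a clique, although $L$ may span a sparse subgraph of $G$. We do this because Lemma~\ref{lem:count} finds a large independent set without controlling which elements it uses. This is harmless for a clique, whose vertices are interchangeable. To exploit the sparsity of $G[L]$, one would like an analogue of the lemma for independent transversals, with one part for each vertex of $L$.

\end{document}
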